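\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dnorm}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title{Nonparametric Multivariate Tie-breaker Designs\\
Reduce to One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tie-breaker designs allocate a treatment by a score and hold a lottery near
the cutoff. We study them in nonparametric models with $d$ covariates, when
the score is a sum of many small independent contributions. The response
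surfaces may be discontinuous and are restricted only through the sizes of
their interactions. We prove that this design problem is equivalent to a
univariate one with a Gaussian score, in which interaction order becomes
polynomial degree. The equivalence covers all estimators and all designs,
including sequential ones. For contributions of comparable size, its errors
vanish for sample sizes up to $e^{o(d)}$. It rests on a new Gaussian
coupling whose cube root accuracy is optimal up to logarithms. For additive
responses, a deterministic cutoff at the mean estimates the population
average effect with, in the limit, $2.75$ times the variance of a randomized
trial, and the three-level tie-breaker has the best tradeoff between gain
and variance. For interactions of large order $k=o(d)$, every fixed
three-level design inflates the variance by $9^{k+o(k)}$, while a two-level
lottery inflates it by a bounded factor.
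\end{abstract}

\section{Introduction}

Scholarships, hospital beds and customer offers are often handed out
according to a score. The score typically adds up many pieces of
information, such as exam items, vital signs or past purchases. Those who
run such a program want to help the subjects with high scores, and they also
want to learn what the program does.

Treating exactly the subjects above a cutoff gives a regression
discontinuity design (RDD), which serves the first aim. Ignoring the score
gives a randomized controlled trial (RCT), which serves the second. A
tie-breaker design (TBD) randomizes in a window around the cutoff. The
design problem is to get as much information as possible for a given
sacrifice of short-term gain.

Most of what is known about this problem concerns a single covariate.
\citet{mo} extended the theory to a vector of covariates, with a linear
regression in each arm. They proposed that model as a working model and as a
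step toward multivariate nonparametric regression. They left open both the
nonparametric problem and the sequential one. The nonparametric problem
looks much harder, because the surfaces are infinite dimensional, the design
may depend on all $d$ covariates, and many subjects have no chance of
getting one of the two treatments.

We show that when the score is a sum of many small independent terms, the
nonparametric problem in $d$ dimensions is a problem in one dimension. The
translation is simple: the score becomes a standard Gaussian variable, and
an interaction among $m$ covariates becomes a Hermite polynomial of degree
$m$. Each problem can simulate the other. In the minimax sense, therefore,
the extra dimensions cost nothing, and nothing is gained by a design that
looks beyond the score. The approximation error in the response surfaces can
be made exponentially small. This matters because an ordinary central limit
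error of order $d^{-1/2}$ would exceed the sampling error as soon as there
were more subjects than covariates.

Section~\ref{sec:setup} gives the model. Section~\ref{sec:reduction}
constructs the coupling (Theorem~\ref{thm:coupling}), shows that its
accuracy is essentially best possible (Theorem~\ref{thm:sharp}), and deduces
the equivalence of the design problems (Theorem~\ref{thm:equiv}). It also
allows some dependence among covariates. Section~\ref{sec:eff} finds the
efficiency of monotone designs under interactions of order $k$
(Theorems~\ref{thm:eff} and~\ref{thm:nine}). Section~\ref{sec:gain} gives
the optimal tradeoff for additive models (Theorem~\ref{thm:frontier}) and a
numerical example. Section~\ref{sec:disc} discusses limitations.

\subsection{Tie-breaker designs}

The design goes back to \citet{campbell}. With a linear regression on one
Gaussian covariate, \citet{goldberger} obtained the variance ratio
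$(1-2/\pi)^{-1}\approx2.75$ between the RDD and the RCT. \citet{ov} worked
out the tradeoff between gain and variance in the two-line model, and
\citet{lo} found the optimal designs in that model for general score
distributions and budgets. \citet{ko} analyzed kernel regression on a scalar
score. \citet{mo} found that Goldberger's constant governs linear models
with Gaussian covariates in every dimension. Our results show that it
requires neither linearity nor Gaussian covariates.

\subsection{Inference at and away from a cutoff}

The standard analysis of an RDD assumes continuity in the score and
estimates the effect at the cutoff \citep{htv}. \citet{lee} and
\citet{eckles} justify such inferences through exogenous noise in the score.
Our score has no exogenous noise, since each of its terms may affect the
response. Effects away from the cutoff have been identified using
conditional independence \citep{ar} and comonotonicity \citep{dk}.
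\citet{dm} show that additive models can extrapolate to new combinations of
covariate values. These papers do not determine optimal designs or the
limiting efficiencies found here. \citet{gi} warn against high order
polynomials in RDDs, and Theorem~\ref{thm:nine} gives a corresponding
warning about high order interactions.

\subsection{Gaussian approximation}

It is classical that elementary symmetric polynomials in small independent
variables behave like Hermite polynomials \citep{rv,dyn}. The invariance
principle of \citet{moo} compares the distributions of low degree
polynomials, with an error that is a power of the largest influence. Joint
laws whose conditional expectations preserve polynomial degree originate
with \citet{lancaster}. The idea of moving low degree functions between two
spaces through a coupling is used by \citet{bklm} for the multi-slice and by
\citet{eklm} for compact groups. What is new here is a coupling of an
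arbitrary product space with one Gaussian variable that tracks a given sum
and preserves order with exponentially small error. Its construction uses
the saddlepoint method \citep{daniels} and the transform of
\citet{bargmann}.

\section{Setup}\label{sec:setup}

A subject has covariates $X=(X_1,\dots,X_d)$ with a known law $P$. The $X_j$
are independent and take values in standard Borel spaces. They may be
discrete or continuous, and each may be a block of dependent measurements.
The running variable is
\begin{equation}\label{eq:score}
S=\sum_{j=1}^d t_j,\qquad t_j=s_j(X_j),\qquad
\E t_j=0,\qquad \sum_{j=1}^d v_j=1,\qquad |t_j|\le\omega,
\end{equation}
where $v_j=\E t_j^2$ and the $s_j$ are known functions. Contributions of
comparable size have $\omega=O(d^{-1/2})$.

The treatment is $Z\in\{-1,1\}$. The subject has potential responses $Y^+$
and $Y^-$, and we see the one that corresponds to $Z$. The response surfaces
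are $f_\pm(X)=\E(Y^\pm\mid X)$. As in \citet{lo}, the short-term gain is
$\E(ZS)$. A nonsequential design is a function $p(X)=\bbP(Z=1\mid X)$. The
three-level TBD is
\begin{equation}\label{eq:tbd}
p(S)=\one\{S\ge u\}+\tfrac12\one\{\ell<S<u\}
\end{equation}
for cutoffs $\ell\le u$, and $\ell=u$ is the RDD.

Every $f\in L^2(P)$ has an orthogonal ANOVA decomposition $f=\sum_J f_J$
over $J\subseteq\{1,\dots,d\}$. The term $f_J$ depends only on
$(X_j)_{j\in J}$ and integrates to zero in each of those variables
\citep{es}. We write $f^{[m]}=\sum_{|J|=m}f_J$ for the part of order $m$.
The space $\cH_k$ contains the $f$ with $f^{[m]}=0$ for all $m>k$. These are
the sums of square integrable functions of at most $k$ covariates each. Thus
$\cH_1$ is the additive model, and $\cH_k$ contains every sum of regression
trees of depth $k$.

The univariate problem has one covariate $G\sim\gamma=\dnorm(0,1)$, with
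density $\varphi$, which is also the running variable. Let $H_m$ be the
monic Hermite polynomial, so that $\E H_m(G)^2=m!$. For $q\in L^2(\gamma)$,
let $q^{[m]}$ be its projection on $H_m$. The polynomials of degree at most
$k$ form the space $\cP_k$. Norms $\|\cdot\|_r$ are taken under $P$ or
$\gamma$.

\section{Reduction to One Dimension}\label{sec:reduction}

\subsection{An order-preserving coupling}

Let $e_m(X)$ be the $m$th elementary symmetric polynomial in
$t_1,\dots,t_d$. It is of pure order $m$, and
$m!\,\E e_m^2\le(\sum_jv_j)^m=1$. For $0<\rho<1$ define an operator and its
adjoint by
\[
Af=\sum_{m=0}^d\rho^m\,\E(fe_m)\,H_m,\qquad
A^*q=\sum_{m=0}^d\rho^m\,\E(qH_m)\,e_m .
\]
Both preserve means. By the Cauchy--Schwarz inequality, for every $m$,
\begin{equation}\label{eq:contract}
\|(Af)^{[m]}\|_2\le\|f^{[m]}\|_2,\qquad
\|(A^*q)^{[m]}\|_2\le\|q^{[m]}\|_2 .
\end{equation}
The kernel of $A$ takes negative values, so $A$ is not a conditional
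expectation. Our first theorem says that it is extremely close to one, even
for $\rho$ near $1$.

\begin{theorem}\label{thm:coupling}
There are absolute constants $c,C_0,C>0$ with the following property. Let
$K\ge\max\{1,\log(1/\omega)\}$ satisfy $K\omega^2\le c$, and put
\[
\varepsilon=C_0(K\omega^2)^{1/3},\qquad \rho=\sqrt{1-\varepsilon},\qquad
h=C(\omega K^2)^{1/3}.
\]
Then $X$ can be coupled with $G\sim\dnorm(0,1)$ so that
$\bbP(|S-G|>h)\le e^{-K}$ and, for all $f\in L^4(P)$ and $q\in L^4(\gamma)$,
\begin{equation}\label{eq:intertwine}
\begin{split}
\|\E(f(X)\mid G)-Af\|_2&\le e^{-K}\|f\|_4,\\
\|\E(q(G)\mid X)-A^*q\|_2&\le e^{-K}\|q\|_4 .
\end{split}
\end{equation}
Moreover $\|\E(S\mid G)-G\|_2\le2\varepsilon$ and
$\|\E(G\mid X)-S\|_2\le2\varepsilon$.
\end{theorem}

Proofs not given in the text are in Appendix~\ref{sec:proofs}.

We can think of $G$ as a slightly blurred score. Some blurring is needed.
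With binary covariates and generic weights, $S$ determines $X$, so
$\E(f\mid S)$ is just $f$ again. After blurring, the regression on the score
is smooth, with bounds that do not deteriorate as $h\to0$. For instance, the
mean dimension $\nu$ of $f$ is defined by
$\sum_m m\|f^{[m]}\|_2^2=\nu\operatorname{Var}(f)$ \citep{owen}. By
\eqref{eq:contract} and \eqref{eq:intertwine}, $\E(f\mid G)$ is within
$e^{-K}\|f\|_4$ of a function $q$ with
$\E q'(G)^2\le\nu\operatorname{Var}(f)$. A continuity condition of the kind
assumed in RDD analyses is thus a consequence of low mean dimension.

The cube root in $h$ is not an artifact of the proof.

\begin{theorem}\label{thm:sharp}
Let $\omega\le1$. Take any coupling of $X$ with $G\sim\dnorm(0,1)$ in which
$\E(S\mid G)$ is within $\delta$ of $\cP_1$ and $\E(G\mid X)$ is within
$\delta$ of $\cH_1$, both in $L^2$. Then
\[
\E|S-G|^3\ge|\E S^3|-\omega^{3/2}-6\delta .
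\]
\end{theorem}

For a standardized sum of IID bounded skewed terms, $|\E S^3|$ and $\omega$
both have order $d^{-1/2}$. Any coupling with $\delta=o(d^{-1/2})$ must then
move the score by order $d^{-1/6}$. Theorem~\ref{thm:coupling} with
$K=2\log d$ matches this up to a factor $(\log d)^{2/3}$.

\subsection{Equivalence of the design problems}

We describe the two problems together, writing $U$ for either $X$ or $G$.
Fix a set $\mathcal S$ of nonnegative sequences that is closed under
decreasing any of the entries. The model is
\[
\mathcal F_U=\bigl\{f(U):(\|f^{[m]}\|_2)_{m\ge0}\in\mathcal S\bigr\}.
\]
One choice of $\mathcal S$ gives $\cH_k$ and $\cP_k$. Others allow
interactions of all orders, subject to a bound
$\sum_ma_m\|f^{[m]}\|_2^2\le1$ with $a_m\ge0$. Also fix a set $\mathcal Y$
of laws for $(Y^+,Y^-)$, scaled so that $\E(Y^\pm)^4\le1$. For example,
$\mathcal Y$ could contain all laws of binary responses. A
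\emph{$\delta$-population} is a joint law of $(U,Y^+,Y^-)$ in which $U$ has
its prescribed law, the law of $(Y^+,Y^-)$ is in $\mathcal Y$, and both
surfaces $\E(Y^\pm\mid U)$ are within $L^2$ distance $\delta$ of
$\mathcal F_U$.

A \emph{procedure} receives the covariates of $n$ IID subjects. It chooses
$Z_1,\dots,Z_n$ in turn, using the covariates, the earlier responses and
independent random numbers. At the end it reports a decision. Its gain is
$n^{-1}\sum_i\E(Z_iS_i)$, with $G_i$ in place of $S_i$ when $U=G$.

Fix a budget, by which we mean any constraint on the law of
$(Z_1,\dots,Z_n)$. Fix also a nonnegative loss, which may depend on the
decision, on all the $(Z_i,Y_i^+,Y_i^-)$, and on the law of $(Y^+,Y^-)$.
This covers estimation, testing and interval estimation for average or
quantile effects. It also covers the welfare actually realized by the
subjects, and any combination of these.

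\begin{definition}
The minimax risk $R_U(n,\delta,g)$ is the infimum over procedures of the
largest expected loss over $\delta$-populations. The procedures must meet
the budget and have gain at least $g$ in every $\delta$-population.
\end{definition}

\begin{theorem}\label{thm:equiv}
Let $K$ and $\varepsilon$ be as in Theorem~\ref{thm:coupling}. For every
$\mathcal S$, $\mathcal Y$, budget and loss, and all $n$, $\delta\ge0$ and
$g$,
\begin{align*}
R_X(n,\delta,g-2\varepsilon)&\le R_G(n,\delta+e^{-K},g),\\
R_G(n,\delta,g-2\varepsilon)&\le R_X(n,\delta+e^{-K},g).
\end{align*}
\end{theorem}

\begin{proof}
Take a procedure admitted in the definition of $R_G(n,\delta+e^{-K},g)$, and
a $\delta$-population for $X$. For each subject draw $G_i$ from its
conditional law given $X_i$, using fresh random numbers. This step does not
depend on the population. Now $\E(Y^\pm\mid G)=\E(f_\pm(X)\mid G)$ and
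$\|f_\pm\|_4\le1$. By \eqref{eq:contract}, $A$ is a contraction that maps
$\mathcal F_X$ into $\mathcal F_G$. So \eqref{eq:intertwine} shows that
$(G,Y^+,Y^-)$ is a $(\delta+e^{-K})$-population.

Run the univariate procedure on the $G_i$. The potential responses have not
changed, so the expected loss and the law of the assignments are exactly
those of the univariate procedure in this population. Since $Z_i$ is
conditionally independent of $X_i$ given $G_i$,
\[
\E(Z_iS_i)=\E\bigl(Z_i\,\E(S_i\mid G_i)\bigr)\ge\E(Z_iG_i)-2\varepsilon .
\]
This proves the first inequality. For the second, draw $X_i$ given $G_i$ and
argue in the same way with $A^*$.
\end{proof}

Suppose that $\omega=O(d^{-1/2})$ and take $K=10\log(nd)$. The two problems
then differ by $(nd)^{-10}$ in the model and by $O((\log(nd)/d)^{1/3})$ in
the gain. The theorem applies, and both errors vanish, whenever $d\to\infty$
with $\log n=o(d)$.

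\subsection{Dependent covariates}\label{sec:dep}

Suppose that there is a further covariate $W$ of any kind, and that the
$X_j$ are independent only conditionally on $W$. Let the score be
$\mu(W)+\sigma(W)S$, where $S$ satisfies \eqref{eq:score} given $W$, and
$\mu(W)$ and $\sigma(W)\ge0$ are integrable. The score may now be dominated
by $W$ and far from Gaussian. Define $f^{[m]}$ conditionally on $W$, so that
interactions with $W$ do not count toward the order.

Theorem~\ref{thm:equiv} then holds between the problems with covariates
$(W,X)$ and $(W,G)$. Here $G$ is independent of $W$, the second score is
$\mu(W)+\sigma(W)G$, and $2\varepsilon$ becomes $2\varepsilon\,\E\sigma(W)$.
To see this, apply Theorem~\ref{thm:coupling} given $W$. Its construction is
explicit and hence measurable in $W$. Squaring the conditional form of
\eqref{eq:intertwine} and using $\E[\E(f^4\mid W)^{1/2}]\le\|f\|_4^2$ gives
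the unconditional form. The rest of the proof is unchanged.

\section{Efficiency}\label{sec:eff}

We return to the setting of Section~\ref{sec:setup}. Theorem~\ref{thm:equiv}
assigns treatment by the blurred score. Here we evaluate designs that use
the true score, when $f_\pm\in\cH_k$. Like the prospective criterion of
\citet{mo}, our criteria use the expected information. In the treated arm it
is the quadratic form $f\mapsto\E(pf^2)$. Define
\[
V_k^X(p)=\sup_{f\in\cH_k}\frac{(\E f)^2}{\E(pf^2)},\qquad
\cE_k^X(p)=\inf_{f\in\cH_k\setminus\{0\}}\frac{\E(pf^2)}{\E f^2},
\]
with $0/0=0$. Define $V_k^G$ and $\cE_k^G$ in the same way from $\cP_k$ and
$p(G)$. The Gaussian versions come from a $(k+1)\times(k+1)$ moment matrix.

With $\dnorm(0,1)$ errors, $V_k^X(p)/n$ is the Cram\'er--Rao bound for
$\E Y^+$. If $\cE_k^X(p)>0$, the Riesz representation theorem gives
$w\in\cH_k$ with $\E(pwf)=\E f$ on $\cH_k$ and $\E(pw^2)=V_k^X(p)$. The
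average of $\one\{Z_i=1\}w(X_i)Y_i^+$ is then unbiased for $\E Y^+$, with
variance at most $V_k^X(p)/n$ when $|Y^+|\le1$. For the average treatment
effect $\E(Y^+-Y^-)$, the variance inflation relative to a balanced RCT is
\[
I_k^U(p)=\tfrac14\bigl(V_k^U(p)+V_k^U(1-p)\bigr).
\]
The second criterion concerns the whole surface. Any fit $\hat f\in\cH_k$
has population error $\E(\hat f-f_+)^2$ at most $1/\cE_k^X(p)$ times its
error $\E[p(\hat f-f_+)^2]$ on treated subjects.

\begin{theorem}\label{thm:eff}
Let $p:\R\to[0,1]$ be nondecreasing and not identically zero, and use the
design $p(S)$. There are $c,C>0$ depending only on $p$ such that, if $k\ge1$,
$\omega\le1$ and $K=k+\log(1/\omega)$ satisfies $K\omega^2\le c$, then
\[
\cE_k^X(p)\ge e^{-Ck}\qquad\text{and}\qquad
\Bigl|\log\frac{V_k^X(p)}{V_k^G(p)}\Bigr|\le CK(K\omega^2)^{1/18}.
\]
For fixed $k$, also $\cE_k^X(p)\to\cE_k^G(p)$ as $\omega\to0$, uniformly over
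$d$, $P$ and the $s_j$.
\end{theorem}

The control arm is covered by replacing $S$ with $-S$. The error in $V_k^X$
is a relative one. For $\omega=O(d^{-1/2})$, the ratio tends to one when
$k=o(d^{1/19})$, and the exponential growth rate in $k$ is correct for all
$k=o(d)$. That rate can be computed.

\begin{theorem}\label{thm:nine}
Let $p$ be the design \eqref{eq:tbd} with fixed finite cutoffs. If
$k\to\infty$ and $k\omega^2\to0$, then $I_k^X(p)=9^{k+o(k)}$.
\end{theorem}

On the exponential scale, each additional order of interaction costs a
factor of nine. The factor does not depend on the covariate distributions,
the location of the cutoff or the width of the window.

\section{Short-term Gain}\label{sec:gain}

Let $p_\Delta$ be the symmetric design \eqref{eq:tbd} with
$u=-\ell=\Delta\ge0$. Its gain tends to $2\varphi(\Delta)$ as $\omega\to0$.
For additive responses, no function of the full covariate vector does
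better in the limit.

\begin{theorem}\label{thm:frontier}
Every design $p(X)$ with gain $g$ has $I_1^X(p)\ge1/(1-g^2)$. As
$\omega\to0$, $I_1^X(p_\Delta)\to1/(1-g^2)$ for $g=2\varphi(\Delta)$.
\end{theorem}

\begin{proof}
The functions $1\mp gS$ are additive with mean one. So $V_1^X(p)\ge1/a$ and
$V_1^X(1-p)\ge1/b$, where $a=\E[p(1-gS)^2]$ and $b=\E[(1-p)(1+gS)^2]$. Since
$\E[(2p-1)S]=g$, we have $a+b=1-g^2$, and hence $1/a+1/b\ge4/(1-g^2)$. For
$p_\Delta(G)$ the two arms have moment matrices
$\frac12\bigl(\begin{smallmatrix}1&\pm g\\ \pm g&1\end{smallmatrix}\bigr)$.
Each has $V_1^G=2/(1-g^2)$, and Theorem~\ref{thm:eff} gives the limit.
\end{proof}

At $\Delta=0$ this is Goldberger's $2.75$, now for arbitrary additive
surfaces. The same matrices show that the worst-case efficiency for the
whole surface, relative to an RCT, tends to $1-g$.

The advice changes once there are interactions. Consider the two-level
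design that treats with probability $1-b$ when $S\ge0$ and with probability
$b$ otherwise. Designs with two levels were studied by \citet{lo}. This one
has the same limiting gain as $p_\Delta$ when $1-2b=e^{-\Delta^2/2}$. The
Cauchy--Schwarz inequality gives $V_k^X(p)\le\E(1/p)$, so its inflation is
at most $1/(4b(1-b))=1/(1-e^{-\Delta^2})$ for every $k$.
Table~\ref{tab:example} compares the designs. For both positive widths
shown, the two-level design is already better at $k=2$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$\Delta$ & Gain & $k=1$ & $k=2$ & $k=3$ & Two-level bound, all $k$\\
\midrule
$0$   & $0.80$ & $2.75$ & $15.1$ & $109$  & $\infty$\\
$0.5$ & $0.70$ & $1.98$ & $5.24$ & $21.2$ & $4.52$\\
$1$   & $0.48$ & $1.31$ & $1.79$ & $3.76$ & $1.58$\\
\bottomrule
\end{tabular}
\caption{Limiting variance inflation $I_k^G(p_\Delta)$ of the three-level
design, and the bound for a two-level design with the same gain.}
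\label{tab:example}
\end{table}

\section{Discussion}\label{sec:disc}

The univariate Gaussian model has served as a convenient example in this
subject. Theorem~\ref{thm:equiv} shows that it is the general case for
scores made of many small independent parts. It also says when a linear
working model leads to the right design. It does so when the surfaces are
additive, however nonlinear they are. Interactions of order $k$ call for a
working polynomial of degree $k$ in the score.

There are limits to these conclusions. We need a known covariate law and
independence, possibly of blocks or conditionally as in
Section~\ref{sec:dep}. The equivalence is a minimax one, so covariates can
still reduce variance in a particular population. Its losses do not include
prediction of individual effects, which we address only through $\cE_k^X$. A
design that is monotone in $G$ is only approximately monotone in $S$,
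although Sections~\ref{sec:eff} and~\ref{sec:gain} use $S$ itself. Finally,
our constants are too crude to certify Table~\ref{tab:example} at moderate
$d$, and we do not expect the exponent $1/18$ to be sharp.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:coupling}]
Put
\[
N=\varepsilon^3/\omega^2=C_0^3K,\qquad a=1/100,\qquad
\Theta=a\varepsilon/\omega .
\]
We will take $C_0$ large, and then $c$ small enough that
$\varepsilon\le1/2$. We have $\varepsilon\Theta^2=a^2N$ and
$e^{-K}\le\omega=\varepsilon^{3/2}N^{-1/2}\le\varepsilon/2$.

Let $\Pi_x(z)=\prod_j(1+zt_j)=\sum_mz^me_m(x)$ and $Q=\sum_jt_j^2$. With
respect to $P\otimes\gamma$, the kernel of $A$ is
\[
M(x,s)=\sum_m\rho^me_m(x)H_m(s)
=\int\Pi_x(\rho(s+i\xi))\varphi(\xi)\rd\xi ,
\]
because $H_m(s)=\int(s+i\xi)^m\varphi(\xi)\rd\xi$. It integrates to one in
each variable separately. Define
\[
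B=\{(x,s):|Q-1|\le\varepsilon/4,\ |s-\rho S|\le\varepsilon\Theta/2\}.
\]
We show that $M$ is positive on $B$ and negligible elsewhere, and then we
correct the margins of $M\one_B$.

\smallskip\noindent\emph{Step 1: positivity on $B$.}
For every real $\theta$,
\begin{equation}\label{eq:contour}
\varphi(s)M(x,s)=\frac1{2\pi}\int e^{z^2/2-zs}\,\Pi_x(\rho z)\rd\xi,
\qquad z=\theta+i\xi .
\end{equation}
For $\theta=s$ this is the formula above, and Cauchy's theorem moves the
line of integration. Fix $(x,s)\in B$. For $|\theta|\le\Theta$ let
\[
\Lambda(\theta)=\frac{\theta^2}2+\log\Pi_x(\rho\theta),\qquad
u_j=\frac{\rho t_j}{1+\rho\theta t_j}.
\]
Then $\Lambda'=\theta+\sum_ju_j$ and $\Lambda''=1-\sum_ju_j^2$. Since
$|\theta t_j|\le a\varepsilon$, we have $|u_j|\le2\omega$ and
\[
1-2\varepsilon\le\frac{(1-\varepsilon)(1-\varepsilon/4)}{(1+a\varepsilon)^2}
\le\sum_ju_j^2\le
\frac{(1-\varepsilon)(1+\varepsilon/4)}{(1-a\varepsilon)^2}
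\le1-\frac\varepsilon2 .
\]
So $\varepsilon/2\le\Lambda''\le2\varepsilon$. As $\Lambda'(0)=\rho S$, some
$\theta\in[-\Theta,\Theta]$ has $\Lambda'(\theta)=s$. For that $\theta$,
\eqref{eq:contour} is a positive multiple of
\[
\int e^{-\xi^2/2}\prod_j(1+i\xi u_j)e^{-i\xi u_j}\rd\xi
=\int r(\xi)\cos\psi(\xi)\rd\xi,
\]
where $r=e^{-\xi^2/2}\prod_j(1+\xi^2u_j^2)^{1/2}$ and
$\psi=\sum_j(\arctan(\xi u_j)-\xi u_j)$. We use
$y-y^2/2\le\log(1+y)\le y$ for $y\ge0$, and $|\arctan y-y|\le|y|^3/3$. They
give
\[
e^{-\varepsilon\xi^2-\omega^2\xi^4}\le r(\xi)\le e^{-\varepsilon\xi^2/4},
\qquad|\psi(\xi)|\le\omega|\xi|^3 .
\]
In particular $r\ge e^{-2}$ for $|\xi|\le\varepsilon^{-1/2}$. From
$\cos\psi\ge1-|\psi|$, the integral is at least
\[
2e^{-2}\varepsilon^{-1/2}-16\omega\varepsilon^{-2}
=\varepsilon^{-1/2}(2e^{-2}-16N^{-1/2}),
\]
which is positive for large $C_0$.

\smallskip\noindent\emph{Step 2: the kernel is small outside $B$.}
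The constants $c',C'$ in this step are absolute, may change from line to
line, and do not depend on $C_0$. Let $\zeta$ be complex with density
$e^{-|\zeta|^2}/\pi$, so that $|\zeta|^2$ is standard exponential. If
$q=\sum_mb_mH_m\in L^2(\gamma)$, then
$\tilde q(z)=\int q(s)e^{zs-z^2/2}\rd\gamma=\sum_mb_mz^m$, and therefore
$\|q\|_2^2=\E|\tilde q(\zeta)|^2$. For real $\lambda$, the function
$q(s)=M(x,s)e^{\lambda s}$ has
$\tilde q(z)=e^{\lambda z+\lambda^2/2}\Pi_x(\rho(z+\lambda))$. Shifting
$\zeta$ by $\lambda$ gives
\begin{equation}\label{eq:bargmann}
\int M(x,s)^2e^{2\lambda s}\rd\gamma(s)
=e^{2\lambda^2}\,\E_\zeta\bigl|\Pi_x(\rho(\zeta+2\lambda))\bigr|^2 .
\end{equation}

First consider the $x$ with $|Q-1|>\varepsilon/4$, and take $\lambda=0$. For
every complex $z$,
$\E|\Pi_X(z)|^2=\prod_j(1+|z|^2v_j)\le e^{|z|^2}$. So the event
$|\zeta|>\Theta$ contributes at most
$\int_{\Theta^2}^\infty e^{-\varepsilon y}\rd y=e^{-a^2N}/\varepsilon$. For
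$|z|\le\Theta$, reweight $P$ by $|\Pi_x(z)|^2$ and normalize. The
coordinates remain independent, and each marginal is multiplied by a factor
within $3a\varepsilon$ of one. Under the new law $Q$ has mean within
$\varepsilon/8$ of one, variance at most $2\omega^2$, and summands in
$[0,\omega^2]$. By Bernstein's inequality, the probability of
$|Q-1|>\varepsilon/4$ is at most
$2e^{-c'\varepsilon^2/\omega^2}\le2e^{-c'N}$. Since
$\E e^{\rho^2|\zeta|^2}=1/\varepsilon$, we get
\begin{equation}\label{eq:bad1}
\iint_{|Q-1|>\varepsilon/4}M^2\rd P\rd\gamma\le3e^{-c'N}/\varepsilon .
\end{equation}

Next consider $|s-\rho S|>\varepsilon\Theta/2$. For real $b$ with
$|b|\omega\le1$ and any complex $z$, write
$|1+zt_j|^2=1+2t_j\re z+t_j^2|z|^2$ and expand $e^{-bt_j}$. This gives
\[
\E\bigl[e^{-bt_j}|1+zt_j|^2\bigr]\le
1+v_j\Bigl(|z-b|^2-\frac{b^2}2+C'|b|\omega(b^2+|z|^2)\Bigr).
\]
Take $b=2\rho\lambda$ and $z=\rho\zeta+b$, with
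$\lambda=\pm a'\varepsilon/\omega$. For a small enough absolute
$a'\le a/6$, the term containing $C'$ is at most
$\varepsilon(\lambda^2+|\zeta|^2)/2$. Use $1+y\le e^y$, multiply over $j$,
and apply \eqref{eq:bargmann}:
\[
\iint M^2e^{2\lambda(s-\rho S)}\rd P\rd\gamma
\le e^{2\lambda^2-2\rho^2\lambda^2+\varepsilon\lambda^2/2}\,
\E e^{(1-\varepsilon/2)|\zeta|^2}
\le\frac2\varepsilon e^{3\varepsilon\lambda^2}.
\]
Markov's inequality, for both signs of $\lambda$, now yields
\begin{equation}\label{eq:bad2}
\iint_{|s-\rho S|>\varepsilon\Theta/2}M^2\rd P\rd\gamma
\le\frac4\varepsilon e^{-a'(a-3a')N}.
\end{equation}
Recall that $1/\varepsilon\le e^K$ and $N=C_0^3K$. By \eqref{eq:bad1} and
\eqref{eq:bad2}, a large $C_0$ makes the $L^2(P\otimes\gamma)$ norm of
$M\one_{B^c}$ at most $\eta=e^{-20K}$.

\smallskip\noindent\emph{Step 3: correcting the margins.}
Let $M_0=M\one_B\ge0$. Its margins $\alpha_0(x)=\int M_0\rd\gamma$ and
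$\beta_0(s)=\int M_0\rd P$ are within $\eta$ of $1$ in $L^2$. Put
$M_1=M_0/\max\{1,\alpha_0(x),\beta_0(s)\}$. Its margins $\alpha_1,\beta_1$
are at most one. The mass removed from $M_0$ is at most
$\E(\alpha_0-1)_++\E(\beta_0-1)_+\le2\eta$. So the deficit $D=1-\iint M_1$
is at most $3\eta$. Give $(X,G)$ the density
\[
M_1(x,s)+(1-\alpha_1(x))(1-\beta_1(s))/D
\]
with respect to $P\otimes\gamma$, omitting the last term if $D=0$. The
marginal laws are exactly $P$ and $\gamma$, and $\bbP((X,G)\notin B)\le D$.

On $B$ we have $|S-G|\le\varepsilon|G|+\varepsilon\Theta$. If also
$|G|\le2\sqrt K$, this is at most a constant times $\sqrt{\varepsilon K}$,
and so at most $h$ for suitable $C$. The exceptional probability is at most
$3\eta+e^{-2K}\le e^{-K}$.

If $|q|\le1$, then
\[
|\E(q(G)\mid X)-A^*q|\le
\int|M-M_0|\rd\gamma+(\alpha_0-\alpha_1)+(1-\alpha_1).
\]
Because $\|1-\alpha_1\|_2^2\le D$, the right side has $L^2$ norm at most
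$2\eta+2\sqrt{3\eta}\le6\eta^{1/2}$. Now let $\|q\|_4=1$ and split $q$
according to whether $|q|\le\eta^{-1/4}$. The bounded part contributes at
most $6\eta^{1/4}$. The other part has $L^2$ norm at most $\eta^{1/4}$, and
both operators are $L^2$ contractions. The total is at most
$8\eta^{1/4}\le e^{-K}$. Exchanging the roles of $x$ and $s$ proves the
other half of \eqref{eq:intertwine}.

Finally, $AS=\rho G$ and $A^*G=\rho S$. Since $\E S^4\le3+\omega^2$, both
$\|S\|_4$ and $\|G\|_4$ are below $2$. The last two claims follow from
\eqref{eq:intertwine} and $1-\rho+2e^{-K}\le2\varepsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Let $\kappa=\E S^3$ and $y=\|S-G\|_3$. As $G^2-1$ is orthogonal to $\cP_1$,
\[
|\E(SG^2)|=\bigl|\E[\E(S\mid G)(G^2-1)]\bigr|\le\sqrt2\,\delta .
\]
Let $L=\sum_jl_j(X_j)$, with centered $l_j$, be the projection of $G$ on
$\cH_1$. Then $\|\E(G\mid X)-L\|_2\le\delta$ and
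$\|L-S\|_2\le\|G-S\|_2\le y$. By independence,
\[
|\E(S^2L)-\kappa|=\Bigl|\sum_j\E[t_j^2(l_j-t_j)]\Bigr|\le\omega y .
\]
Also $\|S^2\|_2\le2$, so $|\E(S^2G)-\kappa|\le\omega y+2\delta$. Expanding
$\E(S-G)^3=\kappa-3\E(S^2G)+3\E(SG^2)$ gives
$y^3\ge2|\kappa|-3\omega y-11\delta$. The result follows from
$3\omega y\le y^3+2\omega^{3/2}$.
\end{proof}

The remaining proofs use three classical facts about $q\in\cP_k$ and an
interval $I$ of length $w$.
\begin{itemize}
\item[(F1)] $\|q\|_4\le3^{k/2}\|q\|_2$ under $\gamma$
\citep[Chapter 5]{janson}.
\item[(F2)] At real points within distance $h$ of $I$,
$|q|\le e^{2k\sqrt{h/w}}\max_I|q|$. This follows from the extremal growth of
the Chebyshev polynomial \citep{rivlin}, since
$T_k(1+2h/w)\le e^{2k\sqrt{h/w}}$.
\item[(F3)] $\max_Iq^2\le(k+1)^2w^{-1}\int_Iq(s)^2\rd s$, by expansion in
Legendre polynomials.
\end{itemize}
We also need three lemmas.

\begin{lemma}\label{lem:mult}
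On any product space, let $T=\sum_jr_j(X_j)$ with $\E r_j=0$, $|r_j|\le b$
and $\E T^2=v$. Then for $f\in\cH_k$,
\[
\|Tf\|_2\le\bigl(2\sqrt{(k+1)v}+kb\bigr)\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\E_j$ integrate out $X_j$. The ANOVA component of $Tf$ indexed by $J$
is
\[
\sum_{j\in J}r_jf_{J\setminus\{j\}}
+\sum_{j\notin J}\E_j(r_jf_{J\cup\{j\}})
+\sum_{j\in J}\bigl(r_jf_J-\E_j(r_jf_J)\bigr).
\]
By Cauchy--Schwarz, the squared norms of the three sums are at most
\[
(k+1)\sum_{j\in J}\|r_j\|_2^2\|f_{J\setminus\{j\}}\|_2^2,\qquad
v\sum_{j\notin J}\|f_{J\cup\{j\}}\|_2^2,\qquad k^2b^2\|f_J\|_2^2 .
\]
Summed over $J$, these are at most $(k+1)v$, $kv$ and $k^2b^2$ times
$\|f\|_2^2$. The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $t\ge0$, $k\ge1$ and $\lambda=t+12\sqrt k$. If $\lambda\omega\le1/4$,
then
\[
\E f^2\le2e^{4k+6\lambda^2}\,\E[f^2\one\{S\ge t\}]\qquad(f\in\cH_k).
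\]
The same bound holds for $q\in\cP_k$ with $G$ in place of $S$.
\end{lemma}

\begin{proof}
For $0\le\theta\le2\lambda$, let $P_\theta$ have density
$\prod_j(1+\theta t_j)\le e^{\theta S}$ with respect to $P$. It is a product
law and defines the same space $\cH_k$. Under it, $S$ has mean $\theta$,
variance at most $3/2$, and centered terms bounded by $2\omega$.
Lemma~\ref{lem:mult} gives
$\E_\theta[(S-\theta)^2f^2]\le36k\,\E_\theta f^2$. So the event
$|S-\theta|\le12\sqrt k$ carries at least $3/4$ of $\E_\theta f^2$. For
$\theta\in[\lambda,2\lambda]$ that event implies $t\le S\le3\lambda$, and
hence
\[
\E_\theta f^2\le2e^{6\lambda^2}\E[f^2\one\{S\ge t\}].
\]
Now $f^2$ is a sum of integrable functions of at most $2k$ variables, so
$\E(f^2e_m)=0$ for $m>2k$. Thus $\E_\theta f^2=\sum_m\theta^m\E(f^2e_m)$ is
a polynomial of degree at most $2k$. Apply (F2) to pass from
$[\lambda,2\lambda]$ to $\theta=0$. For the Gaussian statement, take
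$f=q(S)$ with $t_j=\pm d^{-1/2}$ and let $d\to\infty$.
\end{proof}

Write $\|q\|_{[p]}^2=\E[p(G)q(G)^2]$ and
$\|f\|_{[p]}^2=\E[p(S)f(X)^2]$.

\begin{lemma}\label{lem:shift}
Let $p:\R\to[0,1]$ be nondecreasing, $1\le k\le K$, $0<h\le\sqrt K$ and
$y=K^{5/6}h^{1/3}$. Then for $q\in\cP_k$,
\[
\|q\|_{[p(\cdot+h)]}^2\le e^{16y}\|q\|_{[p]}^2+e^{-K}\|q\|_2^2 .
\]
\end{lemma}

\begin{proof}
Almost everywhere, $p$ is a mixture of the functions $\one\{s>t\}$ with
$t\in[-\infty,\infty]$. So it is enough to compare $F(t-h)$ with $F(t)$ for
finite $t$, where $F(t)=\int_t^\infty q^2\rd\gamma$. If $t>4\sqrt K$, then
(F1) gives
\[
F(t-h)\le3^ke^{-9K/4}\|q\|_2^2\le e^{-K}\|q\|_2^2 .
\]
Otherwise put $w=(Kh)^{1/3}$ and $I=[t,t+w]$. Then $h\le w\le\sqrt K$ and
$y=K\sqrt{h/w}=w\sqrt K$. For $s\in[t-h,t]$ and $s'\in I$ we have
$\varphi(s)/\varphi(s')\le e^{10y}$. By (F2) and (F3),
$F(t-h)-F(t)\le4y^2e^{14y}F(t)$. Finally $1+4y^2e^{14y}\le e^{16y}$.
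\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:eff}]
Choose $t\ge0$ with $p(t)>0$. Lemma~\ref{lem:apriori} shows that both
$\cE_k^X(p)$ and $\cE_k^G(p)$ are at least $e^{-Ck}$.

\smallskip\noindent\emph{The variance bound.}
Apply Theorem~\ref{thm:coupling} with $K'=C_1K$ in place of $K$. We take
$C_1$ large and then $c$ small. Put $p_\pm=p(\cdot\pm h)$ and
$y=16K'^{5/6}h^{1/3}$. Then $y$ is a constant multiple of
$K(K\omega^2)^{1/18}$. A small $c$ ensures $h\le\sqrt{K'}$, $y\le K$ and
$\omega\le1/2$. Apply Lemma~\ref{lem:shift} to $p$ and to $p_-$, and absorb
its error term using $\cE_k^G(p)\ge e^{-Ck}$ and $\omega\ge e^{-K}$. For
$q\in\cP_k$ this gives
\begin{equation}\label{eq:sandwich}
\|q\|_{[p_+]}^2\le(e^y+\omega)\|q\|_{[p]}^2,\qquad
\|q\|_{[p_-]}^2\ge(1-\omega)e^{-y}\|q\|_{[p]}^2 .
\end{equation}
Together with (F1), we obtain
\begin{equation}\label{eq:absorb}
\|q\|_4\le e^{C'K}\|q\|_{[p_-]},\qquad\|f\|_2\le e^{C'K}\|f\|_{[p]}
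\end{equation}
for $q\in\cP_k$ and $f\in\cH_k$, with $C'$ independent of $C_1$. Outside an
event of probability at most $e^{-K'}$, we have $p_-(G)\le p(S)\le p_+(G)$.

Given $q\in\cP_k$, the function $f=A^*q$ is in $\cH_k$ and has the same
mean. By \eqref{eq:intertwine}, the inequalities of Jensen and H\"older, and
\eqref{eq:absorb},
\begin{align*}
\|f\|_{[p]}&\le\E[p(S)q(G)^2]^{1/2}+e^{-K'}\|q\|_4\\
&\le\|q\|_{[p_+]}+2e^{-K'/4}\|q\|_4\le(1+\omega)\|q\|_{[p_+]} .
\end{align*}
Given $f\in\cH_k$, the function $q=Af$ is in $\cP_k$ and has the same mean.
Similarly,
\begin{align*}
\|q\|_{[p_-]}^2=\E[f\,A^*(p_-q)]
&\le\E[f(X)p_-(G)q(G)]+e^{-K'}\|f\|_2\|q\|_4\\
&\le\|f\|_{[p]}\|q\|_{[p_-]}+2e^{-K'/4}\|f\|_2\|q\|_4\\
&\le(1+\omega)\|f\|_{[p]}\|q\|_{[p_-]} .
\end{align*}
Therefore
\[
(1+\omega)^{-2}V_k^G(p_+)\le V_k^X(p)\le(1+\omega)^2V_k^G(p_-).
\]
The stated bound follows from \eqref{eq:sandwich}, since
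$\omega\le K(K\omega^2)^{1/18}$.

\smallskip\noindent\emph{The limit of $\cE_k^X$.}
Take any sequence of problems with $\omega\to0$. Then $S$ converges to
$\dnorm(0,1)$ with all moments. Taking $f=q(S)$ shows that
$\limsup\cE_k^X\le\cE_k^G$.

Conversely, choose any $f\in\cH_k$ with $\|f\|_2=1$ in each problem, and let
$P_f$ have density $f^2$ with respect to $P$. Multiplication by an additive
function raises the order by at most one, so Lemma~\ref{lem:mult} can be
iterated. Applied to $S$ and to $Q-1$, where $Q=\sum_jt_j^2$, it shows that
under $P_f$ every moment of $S$ stays bounded and every moment of $Q-1$
tends to zero. For $r\ge3$, every moment of $\sum_jt_j^r$ tends to zero as
well, because $|\sum_jt_j^r|\le\omega^{r-2}Q$.

By Newton's identities, $m!\,e_m$ is a fixed polynomial in the power sums.
At the values $(S,1,0,0,\dots)$ it equals $H_m(S)$, as the generating
function $e^{zS-z^2/2}$ shows. Since $\E(f^2e_m)=0$ for $m>2k$, we get
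$\E[f^2H_m(S)]\to0$ for those $m$.

Any subsequence has a further one along which the law of $S$ under $P_f$
converges, with all moments, to some $\nu$. Then $\nu$ has the same moments
as $w\rd\gamma$ for some $w\in\cP_{2k}$. These moments grow slowly enough
that both measures have entire Fourier transforms, so
$\mathrm{d}\nu=w\rd\gamma$. Thus $w\ge0$ on $\R$, and so $w=q_1^2+q_2^2$
with $q_1,q_2\in\cP_k$. As $p$ is continuous almost everywhere,
$\E[p(S)f^2]\to\int pw\rd\gamma\ge\cE_k^G(p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nine}]
The error in Theorem~\ref{thm:eff} is $o(k)$, as one sees by treating
$k\ge\log(1/\omega)$ and $k<\log(1/\omega)$ separately. By symmetry between
the arms, it suffices to show that $V_k^G(p)=9^{k+o(k)}$. The design $p$
lies between two fixed translates of $\one\{s>0\}$. Use
Lemma~\ref{lem:shift} with $K$ a large multiple of $k$, and
Lemma~\ref{lem:apriori} to absorb the error. They show that a fixed
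translation changes $\log V_k^G$ by $O(k^{5/6})$. So we may take
$p=\one\{s>0\}$.

For $q\in\cP_k$ define $r(\sigma)=\E q(\sigma|G|)$. This is a bijection of
$\cP_k$, and $\E q(G)=(r(1)+r(-1))/2$. Let
\[
\cL=\{\sigma\in\mathbb C:\re\sigma>0,\ \re\sigma^{-2}\ge1/2\}\cup\{0\},
\]
which is one filled lobe of a lemniscate. Let $g_{\cL}$ be the Green
function of its complement with pole at infinity. We use the
Bernstein--Walsh lemma and its sharpness \citep[Section 5.5]{ransford}: for
$z\notin\cL$, the largest value of $|F(z)|$ over polynomials of degree at
most $k$ with $|F|\le1$ on $\cL$ is $\exp(kg_{\cL}(z)+o(k))$. For real $z$,
symmetry of $\cL$ lets us take $F$ with real coefficients.

\smallskip\noindent\emph{The Green function.}
The map $\sigma\mapsto1/\sigma$ sends the complement of $\cL$, including
$\infty$, to the region to the left of the hyperbola branch
$\{w:\re w>0,\ \re w^2=1/2\}$. The map $z\mapsto-\cos z$ sends the strip
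$|\re z|<3\pi/4$ onto this region, identifying only $z$ with $-z$. The map
$v=\cos(2z/3)$ sends the strip onto $\re v>0$ with the same identification.
Hence $\sigma\mapsto v$ is a conformal bijection onto the right half-plane.
The point $\sigma=\infty$ has $z=\pi/2$ and $v=1/2$, while $\sigma=-1$ has
$z=0$ and $v=1$. So
\[
g_{\cL}(-1)=\log\frac{1+1/2}{1-1/2}=\log3 .
\]

\noindent\emph{Upper bound.}
For $\sigma>0$ we have
$\sigma r(\sigma)=2\int_0^\infty q(s)\varphi(s/\sigma)\rd s$. This extends
analytically to $|\arg\sigma|<\pi/4$. Fix $\lambda\in(2^{-1/2},1)$. On
$\lambda\cL\setminus\{0\}$ we have $\re\sigma^{-2}\ge1/(2\lambda^2)>1/2$, so
Cauchy--Schwarz gives $|\sigma r(\sigma)|\le C_\lambda\|q\|_{[p]}$ on
$\lambda\cL$. That set contains $1$. Applying the Bernstein--Walsh lemma to
$\sigma r(\sigma)$ at $-1$ gives
\[
\log V_k^G(p)\le2k\,g_{\cL}(-1/\lambda)+o(k).
\]

\noindent\emph{Lower bound.}
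Fix $\lambda>1$. Choose $F\in\cP_{k-2}$ with $|F|\le1$ on $\lambda\cL$ and
$\log|F(-1)|=kg_{\cL}(-1/\lambda)+o(k)$. Let $q$ correspond to
$r(\sigma)=\sigma^2F(\sigma)$. Then $|\E q(G)|\ge(|F(-1)|-1)/2$. We have
$\E|G|^m=2^{m/2}\Gamma((m+1)/2)/\sqrt\pi$. Laplace's formula
$1/\Gamma(\alpha)=(2\pi i)^{-1}\int_{\re t=b}e^tt^{-\alpha}\rd t$ holds for
$b>0$ and $\alpha>1$. Applying it to each monomial of $r$, all of which have
degree at least two, gives
\[
q(s)=\frac{\sqrt\pi}{2\pi i}\int_{\re t=b}e^t\,t^{-1/2}\,
r\bigl(s/\sqrt{2t}\bigr)\rd t .
\]
For $s>0$ take $b=s^2/(4\lambda^2)$. Then $s/\sqrt{2t}\in\lambda\cL$ on the
whole line, so $|r(s/\sqrt{2t})|\le s^2/(2|t|)$. It follows that
$|q(s)|\le C_\lambda s\,e^{s^2/(4\lambda^2)}$. Since $\lambda>1$, the norm
$\|q\|_{[p]}$ is bounded uniformly in $k$. Therefore
\[
\log V_k^G(p)\ge2k\,g_{\cL}(-1/\lambda)+o(k).
\]
Letting $\lambda\to1$ in the two bounds gives
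$k^{-1}\log V_k^G(p)\to2\log3$.
\end{proof}

\end{document}
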